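\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{caution}[equation]{Caution}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title{Star products and the exact scope of the quantum PBW theorem}
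\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schedler proved that the Lie algebra of a pre-Lie algebra satisfies the
quantum PBW theorem over every commutative ring, and in symmetric monoidal
categories: its enveloping algebra is the symmetric coalgebra with a star
product. We remove the pre-Lie hypothesis. We classify all bialgebra star
products on $\Sym\g$, and show that a Lie algebra admits one if and only if it
is a direct summand of its enveloping algebra. The first obstruction always
has prime power degree. For each prime power, we determine all commutative
rings over which it occurs; in particular, each occurs for a torsion-free Lie
ring. We also characterize the operads which can replace the pre-Lie operad,
and answer a question of Schedler by constructing restricted Lie algebras
which violate the PBW theorem.
\end{abstract}

\maketitle
\tableofcontents

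\section{Introduction}

\subsection{Star products and pre-Lie algebras}
The dual of the renormalization Hopf algebra of Connes and Kreimer \cite{CK}
is a symmetric algebra $\Sym\g$, with its usual coproduct $\Delta$ and a
deformed product. Here $\g$ is spanned by rooted trees, and is a free pre-Lie
algebra \cite{CL}. Recall that a (right) pre-Lie product is an operation
$\circ$ such that
\begin{equation}\label{prelie}
(a\circ x)\circ y-(a\circ y)\circ x=a\circ\{x,y\},
\qquad\text{where }\{x,y\}=x\circ y-y\circ x.
\end{equation}
Oudom and Guin \cite{OG} constructed a deformed product on $\Sym\g$ for every
pre-Lie algebra $\g$.

By a \emph{star product} on $\Sym\g$ we mean an associative product $*$ with
unit $1$ such that
\begin{enumerate}
\item[(i)] $(\Sym\g,*,\Delta)$ is a bialgebra;
\item[(ii)] $a*b-ab\in\Sym^{<m+n}\g$ for $a\in\Sym^m\g$ and $b\in\Sym^n\g$.
\end{enumerate}
The Oudom--Guin products have the further property
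\begin{enumerate}
\item[(iii)] $(\Sym^m\g)*\Sym\g\subseteq\Sym^{\ge m}\g$ for all $m$.
\end{enumerate}
Such products are the subject of the main theorem of
\cite[Theorem 1.1.4]{Sch}, which goes back to \cite{GS}. Schedler deduced that
the Lie algebra of a pre-Lie algebra, over any commutative ring $\kk$,
satisfies both
\begin{itemize}
\item the \emph{graded PBW theorem}: the canonical map $\Sym\g\to\gr U\g$ is
an isomorphism;
\item the \emph{quantum PBW theorem}: this isomorphism lifts to a filtered
coalgebra isomorphism $\Sym\g\to U\g$.
\end{itemize}
He also extended these results to symmetric monoidal categories
\cite[\S 4.7]{Sch}. Some hypothesis is needed, since a Lie algebra over a ring
need not even embed in $U\g$ \cite{Cartier,Cohn}.

Our goal is to dispense with (iii), and to replace the pre-Lie hypothesis by
a necessary and sufficient one. Throughout, $\cC$ is an abelian symmetric
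monoidal category with countable colimits, which $\otimes$ preserves in each
variable. Examples are $\kk$-modules, supermodules, and symmetric sequences.
A multilinear formula written with elements denotes the corresponding identity
of morphisms in $\cC$. Lie brackets are skew-symmetric and satisfy the Jacobi
identity, and prime powers are greater than one.

\subsection{Star product formulas}
The following operations take the place of the pre-Lie product.

\begin{defn}
Let $\g$ be a Lie algebra in $\cC$, and let $1\le n\le\infty$. Morphisms
$\pi_m:\g^{\otimes m}\to E$, indexed by the positive integers $m\le n$, are
\emph{compatible} if
\begin{equation}\label{compat}
\pi_m(\ldots,x,y,\ldots)-\pi_m(\ldots,y,x,\ldots)
=\pi_{m-1}(\ldots,\{x,y\},\ldots)
\end{equation}
for every $m\ge2$ and every pair of adjacent positions. They form a
\emph{retraction of order $n$} if, in addition, $E=\g$ and $\pi_1=\Id$.
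\end{defn}

Thus a retraction of order two is a binary operation whose commutator is the
bracket. For $B=\{i_1<\cdots<i_l\}$, write
$\pi(x_B)=\pi_l(x_{i_1},\ldots,x_{i_l})$. Let $P_d\subseteq\Sym^d\g$ be the
primitive part. Then $P_1=\g$. For $d\ge2$, the object $P_d$ is killed by all
$\binom di$ with $0<i<d$, so it vanishes unless $d$ is a prime power.

\begin{thm}\label{classthm}
Let $\g$ be an object of $\cC$. Star products on $\Sym\g$ are in bijection
with pairs consisting of a Lie bracket on $\g$ and compatible morphisms
$\pi_m:\g^{\otimes m}\to\Sym\g$, $m\ge1$, such that $\pi_1$ is the inclusion
and $\pi_m$ takes values in $P_1\oplus\cdots\oplus P_{m-1}$ for $m\ge2$. The
correspondence is given by $\{x,y\}=x*y-y*x$ and
\begin{equation}\label{starfla}
x_1*\cdots*x_m=\sum_{\{B_1,\ldots,B_l\}}\pi(x_{B_1})\cdots\pi(x_{B_l}),
\end{equation}
where the sum is over all unordered partitions of $\{1,\ldots,m\}$ into
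nonempty blocks. For every star product, the induced morphism
$U\g\to(\Sym\g,*)$ is an isomorphism of filtered bialgebras, and its inverse
lifts the canonical morphism $\Sym\g\to\gr U\g$.
\end{thm}

For a pre-Lie algebra, \eqref{prelie} says that the operations
\begin{equation}\label{leftnormed}
\pi_m(x_1,\ldots,x_m)=(\cdots(x_1\circ x_2)\circ\cdots)\circ x_m
\end{equation}
are compatible. So the quantum PBW theorem for pre-Lie algebras, including its
twisted and categorical forms, is a special case.

\begin{caution}
The bijection between pre-Lie products and star products satisfying (iii), as
stated in \cite[Theorem 1.1.4]{Sch}, fails in positive characteristic: distinct
star products can give the same pre-Lie product (Example \ref{nonunique}).
Proposition \ref{iiiprop} gives the corrected statement. The existence
assertion, and hence the PBW theorem deduced from it, is unaffected.
\end{caution}

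\subsection{The quantum PBW theorem}
Let $U_n$ be the quotient of $\bigoplus_{m\le n}\g^{\otimes m}$ by the relations
\begin{equation}\label{relation}
a\otimes(x\otimes y-y\otimes x-\{x,y\})\otimes b
\end{equation}
of length at most $n$. In \S\ref{obssec} we attach to every Lie algebra
canonical classes
\[
o_n(\g)\in H^1\bigl(S_n,\Hom(\g^{\otimes n},U_{n-1})\bigr),\qquad n\ge2 .
\]

\begin{thm}\label{critthm}
For a Lie algebra $\g$ in $\cC$, the following are equivalent:
\begin{enumerate}
\item[(a)] the quantum PBW theorem holds for $\g$;
\item[(b)] the bracket is the commutator of a star product on $\Sym\g$;
\item[(c)] the morphism $\g\to U\g$ has a left inverse in $\cC$;
\item[(d)] $o_q(\g)=0$ for every prime power $q$.
\end{enumerate}
Moreover, suppose that $\g$ has a retraction $\pi$ of order $n-1$. Then $\pi$
extends to order $n$ if and only if some retraction of order $n$ exists, if and
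only if $o_n(\g)=0$. The class $o_n(\g)$ is zero if $n$ is not a prime power,
and is killed by $p$ if $n$ is a power of the prime $p$.
\end{thm}

\subsection{Base rings}
In this subsection we impose $\{x,x\}=0$, as is usual over a ring. No other
result requires this.

The quantum PBW theorem is classical when $\kk\supseteq\QQ$, and when $\g$ is a
direct sum of cyclic modules. The graded theorem also holds when $\kk$ is a
Dedekind domain \cite{Lazard,Cartier}, when $\g$ is flat, and when $\g$ is
torsion-free over $\ZZ$. In these three cases, \cite[Remark 1.3.2]{Sch} leaves
the quantum theorem open. The next result settles all three in the negative,
and shows that no prime power can be omitted from Theorem \ref{critthm}.

\begin{thm}\label{ringthm}
Let $\kk$ be any commutative ring and let $q$ be a power of a prime $p$. The
following are equivalent:
\begin{enumerate}
\item[(a)] every Lie algebra over $\kk$ with a retraction of order $q-1$ has one
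of order $q$;
\item[(b)] for every $\kk$-module $M$, the multiplication
\[
\mu:D(M):=\bigoplus_{0<i<q}\Sym^iM\otimes\Sym^{q-i}M\longrightarrow\Sym^qM
\]
has a $\kk$-linear section;
\item[(c)] $\kk\cong\kk_1\times\kk_2$, where $\kk_1$ is an Artinian principal
ideal ring and $p$ is invertible in $\kk_2$ (either factor may be zero).
\end{enumerate}
\end{thm}

\begin{cor}\label{ringcor}
\begin{enumerate}
\item[(a)] The quantum PBW theorem holds for all Lie algebras over $\kk$ if and
only if condition \textup{(c)} above holds for every prime $p$. For noetherian
$\kk$, this means that $\kk$ is the product of an Artinian principal ideal ring
and a $\QQ$-algebra.
\item[(b)] Let $\kk$ be a Dedekind domain, not a field, in which $p$ is not
invertible. For every power $q$ of $p$, some flat Lie algebra over $\kk$ has a
retraction of order $q-1$ but none of order $q$. It satisfies the graded PBW
theorem but not the quantum one.
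\end{enumerate}
\end{cor}

\subsection{Graded PBW theorems and operads}
Recall that a map of $\kk$-modules is \emph{pure} if its tensor product with
every module is injective. Replacing splitting by purity gives the criterion
for the graded theorem to hold after every base change.

\begin{thm}\label{purethm}
For a Lie algebra $\g$ over $\kk$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\g\to U\g$ is pure;
\item[(b)] for every commutative $\kk$-algebra $\kk'$, the Lie algebra
$\kk'\otimes\g$ embeds in its enveloping algebra over $\kk'$;
\item[(c)] for every such $\kk'$, the graded PBW theorem holds for
$\kk'\otimes\g$.
\end{enumerate}
If $\g$ is a finitely presented $\kk$-module, these conditions are equivalent
to the quantum PBW theorem.
\end{thm}

We do not characterize the graded theorem over $\kk$ alone; injectivity of
$\g\to U\g$ is not enough (Remark \ref{injrem}). We can, however, say exactly
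which operads share the property that Schedler found for the pre-Lie operad.

\begin{thm}\label{operadthm}
Let $\cO$ be an operad in $\kk$-modules with a morphism from the Lie operad.
The following are equivalent:
\begin{enumerate}
\item[(a)] every $\cO$-algebra, over every commutative $\kk$-algebra, embeds in
the enveloping algebra of its underlying Lie algebra;
\item[(b)] there are operations $\pi_m\in\cO(m)$, $m\ge1$, with $\pi_1=\Id$,
satisfying \eqref{compat};
\item[(c)] the quantum PBW theorem holds for $\cO$-algebras in every
$\kk$-linear $\cC$, by an isomorphism natural in the algebra.
\end{enumerate}
\end{thm}

Finally, \cite[Appendix A]{Sch} closes by asking whether the graded PBW theorem
can fail for a restricted Lie algebra. It can, even in the presence of a
retraction of arbitrarily high finite order.

\begin{thm}\label{resthm}
For every power $q$ of a prime $p$, there is a finite restricted Lie algebra
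$\g$, over a finite commutative $\FF_p$-algebra, which has a retraction of
order $q-1$ and for which $\g\to U\g$ is not injective.
\end{thm}

\subsection{Earlier work}
Loday and Ronco \cite{LR} describe bialgebra structures on a cofree
cocommutative coalgebra over a field by symmetric multibraces. This covers
$\Sym\g$ in characteristic zero, but in general $\Sym\g$ is not cofree. The sum
\eqref{starfla} is the familiar expansion of a convolution exponential. Over
$\QQ$, the canonical projection $U\g\to\g$ of \cite{Solomon} gives a retraction
of infinite order; see \cite{Lakos} for an approach to the PBW theorem through
these operations. Grinberg \cite{Grinberg} gives a detailed account of the
pre-Lie case.

Closest to Theorems \ref{critthm} and \ref{purethm} are two sufficient
conditions for the \emph{graded} theorem in symmetric tensor categories over a
field. Etingof \cite[\S 7]{Et} proves it for Lie subalgebras of associative
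algebras when $\Sym$ preserves monomorphisms. Angiono, Czenky, Etingof, Ostrik,
Plavnik and Sanmarco \cite[\S 2]{ACEOPS} prove it for Lie subalgebras which are
direct summands. Our proof of Theorem \ref{purethm} uses the same principle,
namely injectivity on symmetric algebras. The homological study of the graded
theorem over rings goes back to Higgins \cite{Higgins}, and our classes $o_n$
come from the symmetric group action of \cite[\S 5]{Sch}. Dotsenko and Tamaroff
\cite{DT} characterize natural PBW isomorphisms for a morphism of monads by a
freeness condition. In Theorem \ref{operadthm}, naturality is a conclusion.

\subsection{Outline of paper}
The paper is arranged as follows:
\begin{enumerate}
\item In \S\ref{starsec} we classify star products, with and without (iii).
\item In \S\ref{obssec} we prove the criterion for the quantum PBW theorem.
\item In \S\ref{ringsec} we determine the rings over which each obstruction
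occurs.
\item In \S\ref{gradedsec} we treat the graded theorem and operads.
\end{enumerate}
The restricted counterexamples are in the appendix.

\section{Star products and set partitions}\label{starsec}

\subsection{Preliminaries}
We have $U\g=\varinjlim U_n$, products $U_a\otimes U_b\to U_{a+b}$, and exact
sequences
\begin{equation}\label{ses}
U_{n-1}\longrightarrow U_n\longrightarrow\Sym^n\g\longrightarrow0 .
\end{equation}
The first arrow need not be a monomorphism. Compatible morphisms
$\pi_1,\ldots,\pi_n$ with values in $E$ are the same as a morphism
$\pi:U_n\to E$ which vanishes on the unit.

Let $H$ be a commutative algebra in $\cC$. Given arbitrary morphisms
$\pi_m:\g^{\otimes m}\to H$, define $\Psi_\pi:T\g\to H$ by $\Psi_\pi(1)=1$ and by
the right side of \eqref{starfla}. On words of length $m$, it is the sum of
$\pi_m$ and an expression in $\pi_1,\ldots,\pi_{m-1}$. Hence every morphism
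$T\g\to H$ sending $1$ to $1$ equals $\Psi_\pi$ for a unique $\pi$. We give
$T\g$ the bialgebra structure in which $\g$ is primitive.

\begin{lemma}\label{partlem}
\begin{enumerate}
\item[(a)] The restriction of $\Psi_\pi$ to words of length at most $n$ factors
through $U_n$ if and only if $\pi_1,\ldots,\pi_n$ are compatible.
\item[(b)] If $H$ is a commutative bialgebra, then $\Psi_\pi$ is a coalgebra
morphism if and only if every $\pi_m$ has primitive values.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply $\Psi_\pi$ to a relation $\rho$ of the form \eqref{relation}. The
partitions which separate $x$ from $y$ cancel between the first two terms. In
all three terms, the remaining partitions are indexed by the partitions of the
third word. Each of these contributes $\pi(\rho')$ times the factors from the
other blocks, where $\rho'$ is the relation formed by the letters in the block
containing $\{x,y\}$. The partition with one block contributes $\pi(\rho)$, and
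all other $\rho'$ are shorter than $\rho$. Both implications follow by
induction on length.

(b) Suppose that the $\pi_m$ have primitive values. The coproduct of
$\pi(x_{B_1})\cdots\pi(x_{B_l})$ is the sum over all ways to distribute the
blocks between two tensor factors. A partition with such a distribution is the
same as a subset of $\{1,\ldots,m\}$, together with a partition of it and a
partition of its complement. Thus
$\Delta\Psi_\pi=(\Psi_\pi\otimes\Psi_\pi)\Delta$. The counit is preserved because
it kills primitives.

Conversely, let $\Psi_\pi$ be a coalgebra morphism, and assume inductively that
$\pi_1,\ldots,\pi_{m-1}$ have primitive values. Let $\pi'$ consist of these
morphisms followed by zeros. The coalgebra morphisms $\Psi_\pi$ and
$\Psi_{\pi'}$ agree on words of length less than $m$, so their difference on
words of length $m$ is primitive. That difference is $\pi_m$.
\end{proof}

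\begin{lemma}\label{isolem}
Let $\Psi:U_n\to\Sym\g$ satisfy $\Psi(1)=1$ and
$\Psi(x_1\otimes\cdots\otimes x_m)\equiv x_1\cdots x_m$ modulo $\Sym^{<m}\g$,
for $m\le n$. Then $\Psi$ induces isomorphisms $U_m\to\Sym^{\le m}\g$ for all
$m\le n$. In particular, $U_{m-1}\to U_m$ has a left inverse, and
$U_m\to\Sym^m\g$ has a section.
\end{lemma}

\begin{proof}
The morphism $\Psi$ maps \eqref{ses}, in degree $m$, to the split exact sequence
\[
0\to\Sym^{\le m-1}\g\to\Sym^{\le m}\g\to\Sym^m\g\to0 .
\]
It is the identity on the right, and by induction an isomorphism on the left.
So $U_{m-1}\to U_m$ is a monomorphism, and the five lemma applies.
\end{proof}

\subsection{Proof of Theorem \ref{classthm}}
Start with a bracket and morphisms $\pi_m$ as in the theorem. By Lemma
\ref{partlem}, $\Psi_\pi$ descends to a coalgebra morphism $U\g\to\Sym\g$. In
\eqref{starfla}, the partition into singletons contributes $x_1\cdots x_m$, and
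all other terms have lower degree. By Lemma \ref{isolem}, $\Psi_\pi$ is a
filtered isomorphism, and $\gr\Psi_\pi$ is inverse to the canonical algebra
morphism $\Sym\g\to\gr U\g$. Transporting the product of $U\g$ gives a star
product, with the given commutator, which satisfies \eqref{starfla}.

Conversely, start with a star product. The commutator $x*y-y*x$ has degree at
most one by (ii), and is killed by the counit by (i). It therefore defines a
Lie bracket on $\g$. The induced algebra morphism $U\g\to(\Sym\g,*)$ is a
bialgebra morphism, since $\g$ is primitive on both sides. By Lemma
\ref{partlem} it equals $\Psi_\pi$ for a unique family $\pi$, which is
compatible and has primitive values. By (ii) and induction, $\pi_m$ has degree
less than $m$ for $m\ge2$. The two constructions are mutually inverse. \qed

\subsection{Condition (iii)}
We use Sweedler notation $\Delta(a)=a'\otimes a''$.

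\begin{prop}\label{iiiprop}
Star products satisfying \textup{(iii)} are in bijection with pre-Lie products
$\circ$ together with morphisms $\delta_d:\Sym^{d+1}\g\to P_d$, for prime powers
$d$, such that the operators
\[
D_x(x_1\cdots x_m)=\sum_i(x_i\circ x)\prod_{j\ne i}x_j
+\sum_{d}\sum_{|B|=d}\delta_d\Bigl(x\prod_{i\in B}x_i\Bigr)\prod_{j\notin B}x_j
\]
satisfy $D_yD_x-D_xD_y=D_{\{x,y\}}$. The correspondence is $a*x=ax+D_xa$. The
$\delta_d$ all vanish if and only if the $\pi_m$ all take values in $\g$. Star
products satisfying \textup{(iii)} and this additional condition are in
bijection with pre-Lie products.
\end{prop}

\begin{proof}
Every operator on $\Sym\g$ is uniquely of the form $a\mapsto\gamma(a')a''$, by
induction on degree. If $\gamma$ has primitive values, the operator is a
coderivation, by cocommutativity. The converse follows by truncating $\gamma$,
as in Lemma \ref{partlem}(b).

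Given a star product satisfying (iii), put $R_xa=a*x$ and $D_xa=a*x-ax$. Then
$D_x$ is a coderivation by (i), and preserves degree by (ii) and (iii). So
$D_xa=\gamma(a';x)a''$, where $\gamma(1;x)=0$ and $\gamma(-;x)$ maps $\Sym^d\g$ to
$P_d$. Put $y\circ x=\gamma(y;x)$. The identity
\begin{equation}\label{action}
R_yR_x-R_xR_y=R_{\{x,y\}}
\end{equation}
has two nontrivial homogeneous components. The one which raises degree by one
reads
\[
\bigl(\gamma(xa';y)-\gamma(ya';x)\bigr)a''=\{x,y\}a .
\]
This says that $\{x,y\}=x\circ y-y\circ x$, and that $\gamma$ factors through a
morphism $\delta_d:\Sym^{d+1}\g\to P_d$ for $d\ge2$. The component which
preserves degree is $D_yD_x-D_xD_y=D_{\{x,y\}}$. Its restriction to $\g$ is
\eqref{prelie}.

Conversely, given $\circ$ and the $\delta_d$, the coderivations
$R_x:a\mapsto ax+D_xa$ satisfy \eqref{action}. They make $\Sym\g$ a right
$U\g$-module, and $u\mapsto1\cdot u$ is a coalgebra morphism. It is an
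isomorphism by Lemma \ref{isolem}. The transported star product has
$a*x=R_xa$. As $\g$ generates it, it is determined by this formula and
satisfies (iii).

For the operations \eqref{leftnormed}, sort the partitions in \eqref{starfla}
according to whether the last letter forms a singleton or joins another block.
This gives $a*x=ax+D_xa$ with all $\delta_d=0$. Conversely, if the $\pi_m$ take
values in $\g$, then $\pi_m$ is the degree one component of $x_1*\cdots*x_m$,
and (iii) forces \eqref{leftnormed}.
\end{proof}

\begin{exam}\label{nonunique}
Let $\kk=\FF_p$ and $\g=\kk x$. Let $d(n)$ be the coefficient of $p$ in the base
$p$ expansion of $n$, and put $D_x(x^n)=d(n)x^n$. If $\binom{a+b}a\ne0$ in
$\FF_p$, there are no carries in the sum $a+b$, so $d(a+b)=d(a)+d(b)$. Hence
$D_x$ is a coderivation. Identity \eqref{action} is trivial here, so we obtain a
star product satisfying (iii), with
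\[
x*x=x^2,\qquad x^p*x=x^{p+1}+x^p .
\]
It differs from the usual product, although both give the zero pre-Lie product.
\end{exam}

\section{Obstructions in prime power degrees}\label{obssec}

\subsection{The classes $o_n$}
For a simple transposition $s=(j,j+1)\in S_n$, let
$c_s:\g^{\otimes n}\to U_{n-1}$ apply the bracket in positions $j,j+1$. As in
\cite[\S 5]{Sch}, the formula $s(w,u)=(sw,u+c_s(w))$ defines an action of $S_n$
on $\g^{\otimes n}\oplus U_{n-1}$. Indeed, $s^2=1$ by skew-symmetry. For disjoint
$s$ and $s'$, both $c_s(w-s'w)$ and $c_{s'}(w-sw)$ equal the result of applying
both brackets. The braid relation amounts to
\[
\{x,y\}z+y\{x,z\}+\{y,z\}x=x\{y,z\}+\{x,z\}y+z\{x,y\},
\]
which follows in $U_2$ from the Jacobi identity.

Write $\sigma(w,u)=(\sigma w,u+c_\sigma(w))$ for all $\sigma\in S_n$. Then
$c_{\sigma\tau}=c_\sigma\tau+c_\tau$, so $c$ is a cocycle with values in the right
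$S_n$-module $\Hom(\g^{\otimes n},U_{n-1})$. Let $o_n=o_n(\g)$ be its class.

Thus $o_n=0$ if and only if there is a morphism $f:\g^{\otimes n}\to U_{n-1}$
such that
\begin{equation}\label{cobound}
f(w)-f(sw)=c_s(w)\quad\text{for all simple transpositions }s .
\end{equation}
By the presentation of $U_n$, such an $f$ is the same as a left inverse of
$U_{n-1}\to U_n$.

\begin{lemma}\label{gcdlem}
If $o_m=0$ for $2\le m<n$, then $\binom nio_n=0$ for $0<i<n$.
\end{lemma}

\begin{proof}
For $m<n$, choose $f_m:\g^{\otimes m}\to U_{m-1}$ as in \eqref{cobound}, with
$f_1=0$. Then $t_m(w):=w-f_m(w)\in U_m$ is invariant under permuting the letters
of $w$. Define $F:\g^{\otimes i}\otimes\g^{\otimes(n-i)}\to U_{n-1}$ by
\[
F(w\otimes w')=f_i(w)\,w'+t_i(w)\,f_{n-i}(w') .
\]
For a simple transposition $s\in S_i$, we get
$F(w\otimes w')-F(sw\otimes w')=c_s(w)\,w'$. For a simple transposition
$s\in S_{n-i}$, we get
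\[
F(w\otimes w')-F(w\otimes sw')=\bigl(f_i(w)+t_i(w)\bigr)c_s(w')=w\,c_s(w') .
\]
So $o_n$ restricts to zero on $S_i\times S_{n-i}$. Restriction followed by
corestriction is multiplication by the index $\binom ni$.
\end{proof}

\subsection{Proof of Theorem \ref{critthm}}
Let $\pi$ be a retraction of order $n$. Lemmas \ref{partlem}(a) and
\ref{isolem}, applied to $\Psi_\pi$, show that $o_2=\cdots=o_n=0$. Conversely, if
$o_n=0$, then any retraction of order $n-1$ extends to order $n$, by composing
with a left inverse $U_n\to U_{n-1}$. The greatest common divisor of the
$\binom ni$, $0<i<n$, is $p$ if $n$ is a power of a prime $p$, and is $1$
otherwise. With Lemma \ref{gcdlem}, this proves the final assertions of the
theorem.

If (d) holds, we can therefore extend $\pi_1=\Id$ step by step to a retraction
of infinite order. Theorem \ref{classthm} then gives (b), and it also shows
that (b) implies (a). An isomorphism as in (a) preserves the counit, so it
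restricts on $\g$ to the canonical morphism $\g\to U\g$. Its inverse followed by
projection to $\g$ gives (c). Finally, (c) gives retractions of all orders, and
hence (d). \qed

\section{Base rings and the proof of Theorem \ref{ringthm}}\label{ringsec}

Fix a power $q$ of a prime $p$.

\subsection{Lie algebras attached to modules}\label{constrsec}
Let $C$ be a commutative graded $\kk$-algebra with $C_0=\kk$, generated by
$M=C_1$. Give $C_i$ weight $i$, and let
\[
A=T(C_1\oplus\cdots\oplus C_{q-1})/(\text{weights}>q).
\]
Multiplication in $C$ defines an algebra map $\nu:A\to C/C_{>q}$, which is
bijective in weights zero and one. Its kernel contains all commutators, so
\[
\g(C):=M\oplus\ker\nu
\]
is a Lie subalgebra of $A$.

\begin{lemma}\label{constrlem}
The Lie algebra $\g=\g(C)$ has a retraction of order $q-1$. If it has one of
order $q$, then the projection $\Sym^qM\to C_q$ factors through the
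multiplication $\bigoplus_{0<i<q}C_i\otimes C_{q-i}\to C_q$.
\end{lemma}

\begin{proof}
We have $A_1=\g_1$, and $A_n=C_n\oplus\g_n$ for $2\le n<q$. So there is a
projection $\rho$ from $A':=A_1\oplus\cdots\oplus A_{q-1}\oplus\g_q$ onto $\g$.
A product of $m$ elements of $\g$ is sent by $\nu$ into $C_m$. For $1\le m<q$,
it therefore lies in $A'$. The operations
$\pi_m(u_1,\ldots,u_m)=\rho(u_1\cdots u_m)$ form a retraction of order $q-1$.

If there is one of order $q$, then $U_q\to\Sym^q\g$ has a section, by Lemmas
\ref{partlem}(a) and \ref{isolem}. Form the composite
\[
\Sym^qM\to\Sym^q\g\to U_q\to A\to A_q .
\]
The map $U_q\to A_q\to C_q$ kills the image of $U_{q-1}$, so this composite
lifts the projection $\Sym^qM\to C_q$. Finally, every word in $A_q$ has at least
two letters. Multiplying all letters but the first, we factor $A_q\to C_q$
through $\bigoplus_{0<i<q}C_i\otimes C_{q-i}$.
\end{proof}

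Taking $C=\Sym M$ shows that (a) implies (b) in Theorem \ref{ringthm}.

\subsection{A rank argument}
Call $\kk$ \emph{good} if it satisfies condition (b) of the theorem. Quotient
rings of a good ring are good. We will show that certain rings are not good by
inductive constructions in infinite products, in the spirit of \cite{Chase}.

Let $R_1,R_2,\ldots$ be quotient rings of $\kk$, let $\Omega$ be an uncountable
set, and put
\[
M=\prod_{N\ge1}R_N^{(\Omega)},
\]
where $R_N^{(\Omega)}$ is the free $R_N$-module with basis $e_{N,a}$,
$a\in\Omega$. The coordinate functions extend to $\kk$-algebra maps
$\varphi_{N,a}:\Sym M\to R_N$. For $w=\sum_{j=1}^\ell w_j'\otimes w_j''\in D(M)$,
define a matrix over $R_N$ by
\[
[w]_N=\Bigl(\sum_j\varphi_{N,a}(w'_j)\,\varphi_{N,b}(w''_j)\Bigr)_{a,b\in\Omega}.
\]
It depends linearly on $w$. All $w'_j$ and $w''_j$ have positive degree, so only
finitely many elements of $\Omega$ index a nonzero row or column. Call this
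finite set the \emph{support} of $[w]_N$. For a finite $S\subset\Omega$, let
$[w]_{N,S}$ be the $S\times S$ submatrix. It factors through $R_N^\ell$, so
\begin{equation}\label{rankbound}
\det[w]_{N,S}=0\quad\text{whenever }|S|>\ell .
\end{equation}
The bound $\ell$ is independent of $N$.

\begin{lemma}\label{freelem}
Suppose that $s:\Sym^qM\to D(M)$ is a section of $\mu$. For every $N$ and every
finite $Z\subset\Omega$, there is a set $S\subset\Omega\setminus Z$ with $|S|=N$
such that $v=\sum_{a\in S}e_{N,a}$ satisfies $[s(v^q)]_{N,S}\equiv\Id\pmod p$.
\end{lemma}

\begin{proof}
Let $\Sigma(a)$ be the support of $[s(e_{N,a}^q)]_N$. Since $\Omega$ is
uncountable, there is an integer $d$ such that $|\Sigma(a)|\le d$ for infinitely
many $a\notin Z$. Take $L$ of these. Among them, at most $dL$ ordered pairs
$a\ne b$ have $b\in\Sigma(a)$. A random $N$-element subset contains such a pair
with probability at most $dN(N-1)/(L-1)$. For large $L$, we thus find $S$ with
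$\Sigma(a)\cap S\subseteq\{a\}$ for all $a\in S$.

For $a\in S$, the matrix $[s(e_{N,a}^q)]_{N,S}$ then vanishes outside position
$(a,a)$. Its entry there is $\varphi_{N,a}(\mu s(e_{N,a}^q))=1$. It remains to
note that $v^q\equiv\sum_{a\in S}e_{N,a}^q\pmod p$.
\end{proof}

\begin{prop}\label{noethprop}
If $\kk$ is good and $p\kk=0$, then $\kk$ is noetherian.
\end{prop}

\begin{proof}
Suppose that $I_1\subsetneq I_2\subsetneq\cdots$ are ideals. Take
$R_N=\kk/I_N$, and let $s$ be a section for $M$. Choose a maximal ideal $\mm_N$
containing the proper ideal $\{c\in\kk:cI_{N+1}\subseteq I_N\}$. Choose $S_N$ and
$v_N$ successively by Lemma \ref{freelem}, with $S_N$ disjoint from the supports
of $[s(v_j^q)]_N$ for $j<N$. Let $y=(v_1,v_2,\ldots)\in M$.

For each $N$, write $y=v_1+\cdots+v_N+z$. Then $I_{N+1}z=0$, so the entries of
$[s(z^q)]_N$ are killed by $I_{N+1}$ and lie in $\mm_N/I_N$. Since
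$y^q=v_1^q+\cdots+v_N^q+z^q$, we obtain
$[s(y^q)]_{N,S_N}\equiv\Id\pmod{\mm_N}$. For large $N$, this contradicts
\eqref{rankbound}.
\end{proof}

\begin{prop}\label{domprop}
Let $\kk$ be a domain in which $p$ is not invertible, and suppose that
$\bigcap_na^n\kk=0$ for some $a\ne0$. Then $\mu$ has no section for the
torsion-free module $M=\prod_N\kk^{(\Omega)}$. In particular, $\kk$ is not good.
\end{prop}

\begin{proof}
Suppose that $s$ is a section. Choose $S_N$ and $v_N$ by Lemma \ref{freelem},
with $Z$ empty. We construct integers $0=n_1\le n_2\le\cdots$ and elements
$c_N\in a^{n_N}\kk$. Given $c_1,\ldots,c_{N-1}$ and $n_N$, consider
\[
d_N(c)=\det\bigl[s\bigl((c_1v_1+\cdots+c_{N-1}v_{N-1}+cv_N)^q\bigr)\bigr]_{N,S_N}.
\]
This is a polynomial in $c$. Its coefficient of $c^{qN}$ is congruent to $1$
modulo $p$, so it is nonzero. The ideal $a^{n_N}\kk$ is infinite, so it contains
an element $c_N$ with $d_N(c_N)\ne0$. Now choose $n_{N+1}\ge n_N$ such that
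$d_N(c_N)\notin a^{n_{N+1}}\kk$.

The element $y=(c_1v_1,c_2v_2,\ldots)$ is congruent to $c_1v_1+\cdots+c_Nv_N$
modulo $a^{n_{N+1}}M$. Hence $\det[s(y^q)]_{N,S_N}$ is congruent to $d_N(c_N)$
modulo $a^{n_{N+1}}$, and is nonzero for every $N$. This contradicts
\eqref{rankbound}.
\end{proof}

\begin{prop}\label{embprop}
If $\kk$ is good and $\mm$ is a maximal ideal containing $p$, then
$\mm/\mm^2$ has dimension at most one over $F=\kk/\mm$.
\end{prop}

\begin{proof}
Otherwise, passing to a quotient, we may assume that $\mm^2=0$ and that $\mm$
has an $F$-basis $u,u'$. We show that $F[t]$ is then good, contrary to
Proposition \ref{domprop}.

Let $W$ be an $F[t]$-module, $V$ its underlying $F$-vector space, and $\tau$ the
action of $t$. Take a free $\kk$-module $L$ with $L/\mm L=V$, and put
\[
Q=\{u\otimes\tau x-u'\otimes x:x\in V\}\subseteq\mm\otimes_FV=\mm L,
\qquad M=L/Q .
\]
Let $j:\mm\to F[t]$ be the $F$-linear map with $j(u)=1$ and $j(u')=t$. Then $W$
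is the quotient of $F[t]\otimes_FV$ by the submodule generated by
$(j\otimes1)Q$.

Let $X$ denote either $\Sym^q$ or $D$, with a subscript for the base ring. Then
$X_\kk(M)=X_\kk(L)/Q_X$, where $Q_X\subseteq\mm\otimes_FX_F(V)$ is spanned by the
products with one factor in $Q$ and the others in $V$. Likewise, $X_{F[t]}(W)$
is the quotient of $F[t]\otimes_FX_F(V)$ by the submodule generated by
$(j\otimes1)Q_X$.

Since $\Sym^qL$ is free, a section of $\mu$ for $M$ lifts to a $\kk$-linear map
$\Sym^qL\to D(L)$ carrying $Q_{\Sym^q}$ into $Q_D$. Its reduction $s_0$ modulo
$\mm$ is a section of $\mu$ for $V$, and on $\mm\otimes_F\Sym^q_FV$ the lift acts
as $1\otimes s_0$. Consequently $F[t]\otimes s_0$ descends to a section of $\mu$
for $W$.
\end{proof}

\subsection{Proof of Theorem \ref{ringthm}}
We have seen that (a) implies (b). Assume (b). By Proposition \ref{noethprop},
$\kk/p\kk$ is noetherian. Let $\mm$ be a maximal ideal containing $p$; it is
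finitely generated. By Proposition \ref{embprop}, $\bigoplus_n\mm^n/\mm^{n+1}$ is
a graded quotient of $(\kk/\mm)[t]$. If all its components were nonzero, it
would be a domain. Then $\kk/\bigcap_n\mm^n$ would be a good domain,
contradicting Proposition \ref{domprop} with $a\in\mm\setminus\mm^2$.

Hence $\mm^n=\mm^{n+1}$ for some $n$. The finitely generated idempotent ideal
$\mm^n$ is generated by an idempotent, so $\kk/\mm^n$ is a direct factor of
$\kk$. This factor is local with a nilpotent principal maximal ideal, so it is
an Artinian principal ideal ring. In particular $\mm/p\kk$ is a minimal prime of
the noetherian ring $\kk/p\kk$, and there are only finitely many such $\mm$.
After splitting off all these factors, $p$ lies in no maximal ideal of the
remaining one. This proves (c).

Assume (c). We may treat the two factors separately. If $p$ is invertible, (a)
follows from Theorem \ref{critthm}. Over an Artinian principal ideal ring, every
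module is a direct sum of cyclic modules \cite{Koethe}, and the classical
argument applies, as follows. Write $\g=\bigoplus_i\kk x_i$ with a totally
ordered index set. Then $\g^{\otimes n}$ is the direct sum of the cyclic modules
generated by the words $w$ in the $x_i$. On $\kk w$, put $f=c_\sigma$, where
$\sigma w$ is in increasing order. This is independent of $\sigma$: the
stabilizer of an ordered word is generated by simple transpositions of equal
letters, and $\{x_i,x_i\}=0$. The cocycle identity gives \eqref{cobound}. So all
$o_n$ vanish, which proves (a). \qed

\begin{proof}[Proof of Corollary \ref{ringcor}]
The first assertion of (a) follows from Theorems \ref{critthm} and
\ref{ringthm}. A noetherian ring is a finite product of connected rings, and a
connected ring satisfies (c) for every $p$ exactly when it is an Artinian
principal ideal ring or a $\QQ$-algebra.

For (b), take $\g(\Sym M)$, with $M$ as in Proposition \ref{domprop}, and apply
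Lemma \ref{constrlem}. Over a Dedekind domain, flat and torsion-free modules
coincide. Symmetric powers and tensor products of flat modules are flat. So $A$,
and therefore its submodule $\g(\Sym M)$, is torsion-free. The graded PBW theorem
holds for all Lie algebras over a Dedekind domain \cite{Cartier}.
\end{proof}

\section{Graded PBW theorems and operads}\label{gradedsec}

\subsection{Proof of Theorem \ref{purethm}}\label{puresec}
An inclusion $E'\subseteq E$ is pure if and only if every map from a finitely
presented module to $E/E'$ lifts to $E$ \cite[\S 4J]{Lam}. Writing $E/E'$ as a
filtered colimit of finitely presented modules, we see that a pure inclusion is
a filtered colimit of split inclusions. It therefore induces injections on all
symmetric powers.

Formation of $U\g$ and of the $U_n$ commutes with base change. For any
$\kk$-module $N$, we can take for $\kk'$ the square-zero extension
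$\kk\oplus N$. Thus a map is pure if and only if it is injective after every
base change, and (a) is equivalent to (b). Clearly (c) implies (b).

Assume (a). Apply Lemma \ref{partlem}(a) with $H=\Sym(U\g)$, taking for $\pi_m$
the product in $U\g=\Sym^1(U\g)$. We obtain maps $\Psi:U_n\to\Sym^{\le n}(U\g)$.
The degree $n$ component of $\Psi$ is the projection $U_n\to\Sym^n\g$ followed by
the injection $\Sym^n\g\to\Sym^n(U\g)$. By \eqref{ses}, an element of $\ker\Psi$
therefore comes from $U_{n-1}$. By induction $\Psi$ is injective on every $U_n$.
So all maps $U_{n-1}\to U_n$ are injective, and \eqref{ses} gives the graded PBW
theorem. Since (a) is preserved by base change, (c) follows. For the same
reason, the sequences
\begin{equation}\label{pureses}
0\to U_{n-1}\to U_n\to\Sym^n\g\to0
\end{equation}
are pure exact.

If $\g$ is finitely presented, so is $\Sym^n\g$. Then \eqref{pureses} splits, all
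$o_n$ vanish, and the quantum PBW theorem holds by Theorem \ref{critthm}.
Conversely, the quantum PBW theorem implies (a), since split injections are
pure. \qed

\subsection{A generic module}\label{genericsec}
Fix $n\ge2$. Let $V$ be the free $\kk$-module with basis $e_0,\ldots,e_n$, and
put
\[
R=\kk[t_0,\ldots,t_n]/(t_0,\ldots,t_n)^2,\qquad
v=\sum_it_ie_i,\qquad M=(R\otimes V)/Rv .
\]
Let $X$ be one of the following functors. Each is defined on modules $L$ over
any commutative $\kk$-algebra, with tensor and symmetric powers of $L$ taken over
that algebra.
\begin{enumerate}
\item[(1)] $X(L)=Y\otimes_{\kk[S_n]}L^{\otimes n}$, for a right $\kk[S_n]$-module
$Y$.
\item[(2)] $X(L)=\bigoplus_{0<i<n}C_i(L)\otimes C_{n-i}(L)$, where $\kk=\FF_p$ and
$C(L)=\Sym L/(x^p:x\in L)$.
\end{enumerate}
In case (1), write $\theta(x_1,\ldots,x_n)$ for
$\theta\otimes x_1\otimes\cdots\otimes x_n$. In case (2), let $Y$ have as a basis
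the nonempty proper subsets $B$ of $\{1,\ldots,n\}$, and define
$\theta(x_1,\ldots,x_n)$ by linearity from
$B(x_1,\ldots,x_n)=\prod_{i\in B}x_i\otimes\prod_{i\notin B}x_i$.

In both cases, $X(V)$ is graded by the multidegree in the $e_i$. For distinct
$i_1,\ldots,i_n$, the map $\theta\mapsto\theta(e_{i_1},\ldots,e_{i_n})$ identifies
$Y$ with the corresponding multilinear component. Also, $X(M)$ is the quotient
of $R\otimes X(V)$ by the $\kk$-span of the elements $\theta(x_1,\ldots,x_n)$ with
one argument equal to $v$ and the others in $V$.

\begin{lemma}\label{rigidlem}
Let $h:M^{\otimes n}\to X(M)$ be $R$-linear, and let $h_0:V^{\otimes n}\to X(V)$ be
its reduction modulo $(t_0,\ldots,t_n)$. There is an element $\theta\in Y$ such
that
\[
h_0(e_{i_1}\otimes\cdots\otimes e_{i_n})=\theta(e_{i_1},\ldots,e_{i_n})
\]
for all tuples of distinct indices $i_1,\ldots,i_n$.
\end{lemma}

\begin{proof}
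Let $w(e)$ be a pure tensor with $e$ in one position and fixed elements of $V$
in the others. Since $w(v)=0$ in $M^{\otimes n}$ and $t_it_j=0$, we have
$\sum_it_ih_0(w(e_i))=0$ in $X(M)$. So in $R\otimes X(V)$ this element is a sum
of terms $\theta(\ldots,v,\ldots)$. Compare coefficients of the $t_i$. By
linearity, $h_0(w(e))$ is the corresponding sum of terms
$\theta(\ldots,e,\ldots)$ for every $e\in V$. In particular, it maps to zero in
$X(V/\kk e)$.

Take $e=e_{i_j}$, for each $j$ in turn. We find that every nonzero homogeneous
component of $h_0(e_{i_1}\otimes\cdots\otimes e_{i_n})$ involves each $e_{i_j}$.
So this element is multilinear, and equals
$\theta_{i_1\ldots i_n}(e_{i_1},\ldots,e_{i_n})$ for a unique
$\theta_{i_1\ldots i_n}\in Y$. Next take $e=e_{i_j}-e_l$, where $l$ is the one
unused index. We find that $\theta_{i_1\ldots i_n}$ is unchanged when $i_j$ is
replaced by $l$. Such replacements connect all tuples of distinct indices,
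because the transpositions $(0,j)$ generate $S_{n+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{operadthm}}
Theorem \ref{classthm} shows that (b) implies (c), and (c) clearly implies (a).
Assume (a), and suppose that $\pi_1,\ldots,\pi_{n-1}$ have been found in $\cO$.
With $R$ and $M$ as above, let
$\g=\bigoplus_m\cO(m)\otimes_{\kk[S_m]}M^{\otimes m}$ be the free $\cO$-algebra on
$M$ over $R$. Every base change of $\g$ is an $\cO$-algebra. By
\S\ref{puresec}, the sequence \eqref{pureses} is pure exact.

As $\Sym^nM$ is finitely presented, the map $\Sym^nM\to\Sym^n\g$ lifts to a map
$\lambda:\Sym^nM\to U_n$. For $w\in M^{\otimes n}$ with image $\bar w\in\Sym^nM$,
put $f(w)=w-\lambda(\bar w)\in U_{n-1}$. This satisfies \eqref{cobound} on
$M^{\otimes n}$. Compose $f$ with the map $U_{n-1}\to\g$ given by
$\pi_1,\ldots,\pi_{n-1}$, and project to the summand with $m=n$. We obtain an
$R$-linear map $h:M^{\otimes n}\to\cO(n)\otimes_{\kk[S_n]}M^{\otimes n}$ such that
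\[
h(\ldots,x,y,\ldots)-h(\ldots,y,x,\ldots)=\pi_{n-1}(\ldots,\{x,y\},\ldots).
\]
Let $\pi_n\in\cO(n)$ be the element given by Lemma \ref{rigidlem}. Evaluating the
last identity on $e_1,\ldots,e_n$ and reducing modulo $(t_0,\ldots,t_n)$ gives
\eqref{compat} in $\cO(n)$. This completes the induction. \qed

\appendix
\section{PBW counterexamples among restricted Lie algebras}

\subsection{Proof of Theorem \ref{resthm}}
Take $R$ and $M$ as in \S\ref{genericsec}, with $\kk=\FF_p$ and $n=q$. Let
$C=\Sym M/(x^p:x\in M)$, and let $\g=\g(C)\subseteq A$ be the Lie algebra over $R$
of \S\ref{constrsec}. It is finite. For $u\in\g$ we have $\nu(u)\in M$, so
$\nu(u^p)=0$. Thus $\g$ is closed under $p$-th powers in $A$, and is restricted.

By Lemma \ref{constrlem}, $\g$ has a retraction of order $q-1$. Suppose that it
has one of order $q$. The same lemma gives a symmetric map
$h:M^{\otimes q}\to\bigoplus_{0<i<q}C_i\otimes C_{q-i}$ which lifts the product
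$M^{\otimes q}\to C_q$. Let $\theta=\sum_B\theta_BB$ be as in Lemma
\ref{rigidlem}. Since $h$ is symmetric, $\theta_B=\theta_{|B|}$ depends only on
the size of $B$. Comparing coefficients of $e_1\cdots e_q$ in $C_q(V)$ gives
\[
\sum_{0<i<q}\binom qi\theta_i=1,
\]
which is impossible in $\FF_p$.

By Theorems \ref{critthm} and \ref{purethm}, $\g\to U\g$ is not pure. So there is
an $R$-module $N$ for which $N\otimes_R\g\to N\otimes_RU\g$ is not injective. We
may take $N$ finitely generated, and hence finite. Over the square-zero
extension $R'=R\oplus N$, the finite Lie algebra $\g'=R'\otimes_R\g$ has a
retraction of order $q-1$, and does not embed in $U\g'$.

It remains to see that $\g'$ is restricted. Write $\g=(R\otimes_{\FF_p}L)/K$,
where $L$ is a free restricted Lie algebra over $\FF_p$ and $K$ is a restricted
ideal. The image of $R'\otimes_RK$ in the restricted Lie algebra
$R'\otimes_{\FF_p}L$ is a Lie ideal. It is closed under the $p$-map, because by
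Jacobson's formula $(\sum_ic_iu_i)^{[p]}-\sum_ic_i^pu_i^{[p]}$ is a linear
combination of brackets of the $u_i$. The quotient is $\g'$. \qed

\begin{rem}\label{injrem}
Regard the module $N$ above as an abelian Lie algebra over $R$. Since
$\g\subseteq A$, the direct sum $\g\oplus N$ embeds in its enveloping algebra
$U\g\otimes_R\Sym N$. However, the summand $\g\otimes_RN$ of $\Sym^2(\g\oplus N)$
does not. So the graded PBW theorem can fail for a Lie algebra which embeds in
its enveloping algebra.
\end{rem}

\end{document}
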